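# The energy-distance gradient flow converges globally in the plane and can be trapped in every dimension d ≥ 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the Wasserstein gradient flow of the energy distance, the maximum mean discrepancy with kernel $-|x-y|$, converges to its target. This was known in dimension one. We prove that it holds in dimension two for all data in the known well-posedness class. We prove that it fails in every dimension $d\ge5$: there is a Lyapunov-stable spurious equilibrium, and hence an open set of initial data and targets, including smooth positive densities, for which the flow stays away from the target forever. The same is true of the particle system with arbitrarily many particles. In dimension three we show that no such local trap exists, and that the flow converges to the target whenever its trajectories converge.

## 1. Introduction

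Let $\mathcal P_k$ denote the probability measures on $\mathbb R^d$ with finite $k$-th moment. For $\mu,\nu\in\mathcal P_1$ put
$$\|\mu-\nu\|^2=-\iint|x-y|\,d(\mu-\nu)(x)\,d(\mu-\nu)(y),\qquad E_\nu(\mu)=\tfrac12\|\mu-\nu\|^2 .$$
The Wasserstein gradient flow of $E_\nu$ is
$$\partial_t\mu_t+\operatorname{div}(\mu_tv_t)=0,\qquad v_t(x)=\int\frac{x-y}{|x-y|}\,d(\mu_t-\nu)(y).\tag{1}$$
It is used in imaging and generative modelling [HGBS, HWAH], and numerically it appears to converge to $\nu$. Whether it really does is the question that motivates Boufadène and Vialard [BV].

### Previous results

For $d=1$ the energy is displacement convex and the flow converges; see [DFHM] and [BV]. For $d\ge2$ it is not even displacement semiconvex.

Several related problems are understood. Boufadène and Vialard proved exponential convergence for the Coulomb kernel on closed manifolds, and this was extended in [CCCF, CR]. For smoother Riesz kernels on the torus, Chizat, Colombo, Colombo and Fernández-Real [CCCF] proved local convergence near regular positive targets. Lin and Rigollet [LR] proved global convergence for a class of $C^2$ kernels on closed manifolds when the target is uniform.

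For (1) itself, the best results are due to Rosenzweig, Slepčev and Wang [RSW]. Call a probability density *admissible* if it lies in $\mathcal P_1\cap L^p$ for some $p>d/(d-1)$. They prove that:

- equation (1) is globally well posed for admissible $\mu_0,\nu$;
- every limit point of the flow is critical;
- absolutely continuous critical points in $\mathcal P_1$ equal $\nu$.

Singular critical points other than $\nu$ exist, so their convergence theorem assumes a uniform-in-time $L^p$ bound. They ask whether this bound propagates. Desai, Liu, Roplekar and Rosenzweig [DLRR] obtain unconditional convergence after adding jumps to the dynamics.

### New results

**Theorem A (convergence in the plane).** *Let $d=2$ and let $\mu_0,\nu$ be admissible. Then $E_\nu(\mu_t)\to0$, and $\mu_t\to\nu$ narrowly.*

The negative result covers densities and particles at once. A *generalized solution* is a curve $\mu_t=\operatorname{Law}(X_t)$ in $\mathcal P_1$ with $E_\nu(\mu_t)\le E_\nu(\mu_0)$, where $X$ is a random Lipschitz path such that almost surely
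$$|\dot X_t-v_t(X_t)|\le(\mu_t+\nu)(\{X_t\})\quad\text{for a.e. }t.\tag{2}$$
Here the integrand in (1) is taken to be $0$ at $y=x$. The right side of (2) allows any convention for the force at a collision. The solutions of [RSW], and the empirical measures of the $N$-particle gradient flow, are generalized solutions.

**Theorem B (stable traps).** *Let $d\ge5$. There are probability measures $\mu_*,\nu_*$, each carried by finitely many round $3$-spheres, and a compact neighbourhood $T$ of $\operatorname{supp}\mu_*$ disjoint from $\operatorname{supp}\nu_*$, with the following properties.*

*(i) For every $\eta>0$ there is $\delta>0$ such that, if $\mu_0,\nu\in\mathcal P_1$ satisfy $\|\mu_0-\mu_*\|<\delta$ and $\|\nu-\nu_*\|<\delta$, then every generalized solution satisfies*
$$\|\mu_t-\mu_*\|<\eta,\qquad\mu_t(T)>1-\eta,\qquad\nu(T)<\eta\qquad\text{for all }t\ge0.$$

*(ii) There are densities $\mu_0,\nu\in C_c^\infty(\mathbb R^d)$ for which $\mu_0$-almost every trajectory of (1) converges, and $\mu_t$ converges to a measure carried by at most eight $3$-spheres. This limit is a strict local minimizer of $E_\nu$ for the $\infty$-Wasserstein distance $W_\infty$.*

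The set of pairs $(\mu_0,\nu)$ in (i) is open for $W_1$. It therefore contains smooth, everywhere positive densities, such as finite Gaussian mixtures. Almost surely it also contains the empirical measures of all sufficiently large samples from such a pair. Thus smoothness, full support and a large number of particles do not restore convergence. In (ii), $\|\mu_t\|_{L^p}\to\infty$ for every $p>1$, which answers the question of [RSW] negatively for $d\ge5$.

Neither phenomenon in (ii) occurs in dimension three.

**Theorem C.** *Let $d=3$ and let $\nu\in\mathcal P_2$ be admissible.*

*(i) The only $W_\infty$-local minimizer of $E_\nu$ in $\mathcal P_1$ is $\nu$.*

*(ii) If $\mu_0$ is admissible and $\mu_0$-almost every trajectory converges, then $E_\nu(\mu_t)\to0$. This applies in particular if $\int_0^\infty\|v_t\|_{L^2(\mu_t)}dt<\infty$.*

We do not settle unconditional convergence for $d=3$, and we have no result for $d=4$. Theorem B gives no estimate of the size of the trapping region.

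### Ideas

For Theorem A we do not try to bound the density. The entropy is not monotone for a general target, but it bounds the Riesz energy $\iint|x-y|^{-1}d\mu_td\mu_t$ on time average. We show that $\nu$ is the only planar critical point with finite Riesz energy. Entropy is also used as an auxiliary functional in [BV, LR], and a time-averaged second-moment identity like our last step is used in [DLRR].

For Theorem B we use $O(4)$ symmetry to turn $3$-spheres in $\mathbb R^5$ into points of a half-plane. Suppose one point of an equilibrium is split into two nearby points and equilibrium is then restored. In the limit, the Hessian of the potential changes by the linear map
$$\begin{pmatrix}M_{11}&M_{12}\\M_{12}&M_{22}\end{pmatrix}\longmapsto\begin{pmatrix}0&0\\0&M_{22}-\frac13M_{11}\end{pmatrix}.$$
This map can turn a negative eigenvalue into a positive one. With the help of a logarithmic correction, three generations of splitting turn any nonzero Hessian into eight positive definite ones.

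## 2. Preliminaries

Throughout, $d\ge2$. Let $n(z)=z/|z|$ and $n(0)=0$. We have
$$|n(a)-n(b)|\le2|a-b|/|a|\qquad(a\ne0).\tag{3}$$
For finite measures, define
$$\varphi_\sigma(x)=-\int|x-y|\,d\sigma(y),\qquad v_\sigma(x)=\int n(x-y)\,d\sigma(y),$$
$$U_\sigma(x)=\int\frac{d\sigma(y)}{|x-y|},\qquad I(\mu)=\int U_\mu\,d\mu .$$
The first definition requires a finite first moment. If $\sigma$ has no atoms, then $v_\sigma$ is continuous and $v_\sigma=-\nabla\varphi_\sigma$. We use four elementary facts.

**(P1)** If $\sigma$ has mass zero and finite first moment, then $\|\sigma\|^2=c_d\int|\hat\sigma(\xi)|^2|\xi|^{-d-1}d\xi$ with $c_d>0$. The associated scalar product is $\int\varphi_\sigma\,d\tau$. Moreover $|\varphi_\sigma|\le\int|y|\,d|\sigma|$, and $\|\mu-\mu'\|^2\le2W_1(\mu,\mu')$.

**(P2)** Sublevel sets of $E_\nu$ are tight, and convergence in $\|\cdot\|$ implies narrow convergence. Indeed, the truncation inequality for characteristic functions and Cauchy–Schwarz give
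$$\mu(|x|>R)\le CR^d\int_{B_{1/R}}|1-\hat\nu|+CR^{-1/2}\|\mu-\nu\|.$$
Fatou's lemma in (P1) identifies the limits.

**(P3)** Let $\mu_j\to\mu$ narrowly and $x_j\to x$. Then $\liminf U_{\mu_j}(x_j)\ge U_\mu(x)$ and $\liminf I(\mu_j)\ge I(\mu)$. If $\mu$ has no atoms, then $v_{\mu_j}\to v_\mu$ and $\mu_j(\{\cdot\})\to0$ locally uniformly. These statements follow from the portmanteau theorem for $\delta_{x_j}\otimes\mu_j$ and $\mu_j\otimes\mu_j$.

**(P4)** If $U_{|\sigma|}(x)<\infty$, then $v_\sigma$ is differentiable at $x$, with
$$Dv_\sigma(x)=\int Dn(x-y)\,d\sigma(y),\qquad\operatorname{div}v_\sigma(x)=(d-1)U_\sigma(x).$$
This follows from (3) and dominated convergence. If $\nu$ is admissible, then $U_\nu$ and $Dv_\nu$ are bounded and continuous, because $|x|^{-1}\in L^{p'}+L^\infty$.

We use the following well-posedness theorem from [RSW]: *for admissible $\mu_0,\nu$, equation (1) has a unique global weak solution in the corresponding $L^p$ class, and its velocity belongs to $L^\infty([0,t];W^{1,\infty})\cap C([0,t]\times\mathbb R^d)$ for every $t$.*

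Consequently $\mu_t=(X_t)_\#\mu_0$, where $X_t$ is the bi-Lipschitz flow of $v_t$, and $|v_t|\le2$. By (P4), the Jacobian of $X_t$ is
$$J_t(a)=\exp\Big((d-1)\int_0^tU_{\mu_s-\nu}(X_s(a))\,ds\Big).\tag{4}$$
Differentiating the energy along trajectories gives
$$\frac d{dt}E_\nu(\mu_t)=-D(t),\qquad D(t)=\int|v_t|^2d\mu_t .\tag{5}$$

## 3. Dimensions two and three

### 3.1 Two time-averaged estimates

In this subsection $\mu_0$ and $\nu$ are admissible.

**Lemma 1.** *There is $C$ such that $\int_0^tI(\mu_s)\,ds\le Ct$ for all $t\ge1$.*

*Proof.* The entropy $\operatorname{Ent}(\mu)=\int\mu\log\mu$ is finite at $\mu_0$. Since $\mu_t(X_t)J_t=\mu_0$, formula (4) gives
$$\operatorname{Ent}(\mu_0)-\operatorname{Ent}(\mu_t)=(d-1)\int_0^t\Big(I(\mu_s)-\int U_\nu\,d\mu_s\Big)ds .$$
The relative entropy of $\mu_t$ with respect to the probability density $ct^{-d}e^{-|x|/t}$ is nonnegative, and $\int|x|\,d\mu_t\le C+2t$. Hence $\operatorname{Ent}(\mu_t)\ge-d\log t-C$ for $t\ge1$. The lemma follows because $U_\nu$ is bounded. ∎

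**Lemma 2.** *Let $g(t)=\int x\cdot v_t\,d\nu$. If $t^{-1}\int_0^tg\to0$, then $E_\nu(\mu_t)\to0$.*

*Proof.* Symmetrizing the double integral gives $\int x\cdot v_t\,d(\mu_t-\nu)=-E_\nu(\mu_t)$. Therefore
$$\int_0^t\big(g(s)-E_\nu(\mu_s)\big)ds=\frac12\int\big(|X_t(a)|^2-|a|^2\big)d\mu_0\ge-\int|a|\,|X_t(a)-a|\,d\mu_0 .$$
The function $|X_t(a)-a|/t$ is at most $2$. By (5), its squared $L^2(\mu_0)$ norm is at most $E_\nu(\mu_0)/t$. So the right side is $o(t)$ by dominated convergence. Thus the time average of $E_\nu(\mu_s)$ tends to zero, and this function is nonincreasing. ∎

### 3.2 Rigidity of critical points

We use the classical domination principle [L, Theorem 1.27]: *if $\mu,\nu$ are finite positive measures on $\mathbb R^3$, $I(\mu)<\infty$, and $U_\mu\le U_\nu$ holds $\mu$-a.e., then $U_\mu\le U_\nu$ everywhere.* It also applies to measures on $\mathbb R^2\subset\mathbb R^3$.

**Proposition 3.** *Let $d\in\{2,3\}$ and let $\nu$ be admissible, with $\nu\in\mathcal P_2$ if $d=3$. Let $\mu$ be a probability measure such that*
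$$I(\mu)<\infty,\qquad v_{\mu-\nu}=0\ \text{ on }\operatorname{supp}\mu,\qquad U_\mu\le U_\nu\quad\mu\text{-a.e.}$$
*Then $\mu=\nu$.*

*Proof.* By the domination principle, $W=U_\nu-U_\mu$ is nonnegative and bounded.

*Step 1: a tail bound.* For $x\ne0$ put $\kappa(x,y)=1-n(x)\cdot n(x-y)$. When $y\neq x$, this equals $\frac12|n(x)-n(x-y)|^2$. By (3),
$$0\le\kappa(x,y)\le2\min(1,|y|^2/|x|^2).$$
The vanishing of $v_{\mu-\nu}$ gives
$$\int\kappa(x,y)\,d\mu(y)=\int\kappa(x,y)\,d\nu(y)\qquad(0\ne x\in\operatorname{supp}\mu).\tag{6}$$

Suppose $x\cdot y\ge0$ and $|y|\ge|x|$. Then $s=n(x)\cdot(x-y)$ satisfies $s\le|x|$ and $|x-y|^2\ge2|x|s$. Hence $\kappa(x,y)\ge1-2^{-1/2}$.

Fix $R>0$ and a closed orthant $Q$. If $\operatorname{supp}\mu\cap Q\cap\{|y|\ge R\}$ is nonempty, apply (6) at a point of minimal norm in this set. Summing over orthants gives
$$\mu(|y|\ge R)\le C\int\min(1,|y|^2/R^2)\,d\nu(y).\tag{7}$$
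Integration in $R$ shows that $\mu\in\mathcal P_1$. Thus $\varphi=\varphi_{\mu-\nu}$ is bounded, and $\Delta\varphi=(d-1)W\ge0$.

*Step 2: $d=2$.* A bounded subharmonic function on the plane is constant. Hence $\|\mu-\nu\|^2=\int\varphi\,d(\mu-\nu)=0$.

*Step 3: $d=3$, bounded support.* In dimension three $\Delta W=4\pi(\mu-\nu)$, so it suffices to prove that $W=0$ a.e. By Newton's theorem, the mean of $W$ over the sphere $|x|=R$ is
$$\overline W(R)=\int\Big(\frac1R-\frac1{|y|}\Big)_+d(\mu-\nu)(y).\tag{8}$$
Suppose that $\operatorname{supp}\mu$ is bounded, and let $x_0$ be a point of maximal norm in it. By (8) and $W\ge0$, the function $W$ vanishes a.e. outside $B_{|x_0|}$. Liouville's theorem gives $\varphi=\text{const}-\frac1{2\pi}|\cdot|^{-1}*W$. Therefore
$$0=x_0\cdot\nabla\varphi(x_0)=\frac1{2\pi}\int_{B_{|x_0|}}\frac{x_0\cdot(x_0-y)}{|x_0-y|^3}\,W(y)\,dy .$$
The kernel is positive on the open ball, so $W=0$ a.e.

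*Step 4: $d=3$, unbounded support.* Choose $x_j\in\operatorname{supp}\mu$ with $|x_j|\to\infty$ and $n(x_j)\to e$. Then $2|x_j|^2\kappa(x_j,y)\to h(y):=|y|^2-(y\cdot e)^2$. In (6), use Fatou's lemma on the left and dominated convergence on the right. This gives $\int h\,d\mu\le\int h\,d\nu<\infty$.

Let $\theta$ be a smooth cutoff, equal to $1$ on $B_1$ and supported in $B_2$. Since $\Delta h=4$,
$$4\pi\int h(y)\theta(y/R)\,d(\mu-\nu)=4\int_{B_R}W+O\Big(\int_{B_{2R}\setminus B_R}W\Big).$$
By (7) and (8), $\overline W(R)\le CR^{-3}$. So the error term is bounded, and $W\in L^1$. It follows that the error term tends to zero. Letting $R\to\infty$ gives $\int W\le0$, so $W=0$ a.e. ∎

In the plane, the last hypothesis of Proposition 3 is automatic.

**Lemma 4.** *Let $d=2$ and let $\nu$ be admissible. If $I(\mu)<\infty$ and $v=v_{\mu-\nu}$ vanishes on $\operatorname{supp}\mu$, then $U_\mu=U_\nu$ holds $\mu$-a.e.*

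*Proof.* We have $U_\mu<\infty$ $\mu$-a.e. Let $x\in\operatorname{supp}\mu$ satisfy $U_\nu(x)\ne U_\mu(x)<\infty$. By (P4), $v$ is differentiable at $x$ with nonzero divergence. Up to exchanging coordinates, $\partial_2v_2(x)\ne0$. Since $v_2$ vanishes on the support, there is an integer $m$ such that
$$|y_2-x_2|\le m|y_1-x_1|\qquad\text{for all }y\in\operatorname{supp}\mu\text{ with }|y-x|<1/m .$$
Let $F_m$ be the closed set of points $x\in\operatorname{supp}\mu$ with this property. It suffices to show that $\mu(A)=0$ for every Borel set $A\subset F_m$ of diameter less than $1/m$.

Let $\lambda$ be the projection of $\mu|_A$ to the first axis. For $x,y\in A$ we have $|x-y|\le(m+1)|x_1-y_1|$. Hence
$$\iint\frac{d\lambda(s)\,d\lambda(t)}{|s-t|}\le(m+1)I(\mu)<\infty ,$$
and so $(\lambda\otimes\lambda)(|s-t|\le1/j)=o(1/j)$. On the other hand, $\lambda$ is carried by an interval of length one. Dividing it into $j$ equal parts and using Cauchy–Schwarz shows that the same quantity is at least $\mu(A)^2/j$. Thus $\mu(A)=0$. ∎

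### 3.3 Proof of Theorem A

Let $t_j$ be any sequence with $D(t_j)\to0$ and $\sup_jI(\mu_{t_j})<\infty$. By (P2), the measures $\mu_{t_j}$ are tight. Any narrow limit point $\mu$ has $I(\mu)<\infty$, so it has no atoms. By (P3), $\int|v_{\mu-\nu}|^2d\mu=0$, and by continuity $v_{\mu-\nu}$ vanishes on $\operatorname{supp}\mu$. Lemma 4 and Proposition 3 give $\mu=\nu$. It follows that $v_{t_j}\to0$ pointwise, and that $g(t_j)\to0$ by dominated convergence.

Consequently, for all $\eta,\Lambda>0$ there is $\delta>0$ such that
$$I(\mu_s)\le\Lambda\ \text{ and }\ D(s)\le\delta\quad\Longrightarrow\quad|g(s)|\le\eta .$$
By Lemma 1, the first condition fails on a fraction at most $C/\Lambda$ of $[0,t]$. By (5), the second fails on a set of finite measure. Since $g$ is bounded,
$$\limsup_{t\to\infty}\frac1t\int_0^t|g|\le\eta+C'/\Lambda .$$
Let $\eta\to0$ and $\Lambda\to\infty$, and apply Lemma 2 and (P2). ∎

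### 3.4 Proof of Theorem C

(i) We derive the Euler–Lagrange conditions as in [BCLR]. Let $\mu$ be a $W_\infty$-local minimizer, and put $\varphi=\varphi_{\mu-\nu}$. Every $x\in\operatorname{supp}\mu$ is a local minimum of $\varphi$. Otherwise, translating a fraction $\theta$ of the mass near $x$ by a suitable short vector would change the energy by $-c\theta+O(\theta^2)$ with $c>0$.

Thus the small centred second differences of $\varphi$ at $x$ are nonnegative. The second differences of $|\cdot-y|$ are nonnegative as well. Sum the second difference quotients over the coordinate directions, apply Fatou's lemma to the contribution of $\mu$, and use that $\varphi_\nu$ is $C^2$. This gives $U_\mu(x)\le U_\nu(x)$.

In particular $I(\mu)<\infty$. So $\varphi$ is $C^1$, and its gradient vanishes on $\operatorname{supp}\mu$. Proposition 3 gives $\mu=\nu$.

(ii) Let $X_\infty=\lim X_t$, so that $\mu_t\to\mu=(X_\infty)_\#\mu_0$ narrowly. Lemma 1 and (P3) give $I(\mu)<\infty$. Then (5) and (P3) give $v_{\mu-\nu}=0$ on $\operatorname{supp}\mu$.

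Let $A_R$ be the set of points $a$ whose trajectory converges, stays in $B_R$, and satisfies $U_{\mu-\nu}(X_\infty(a))>0$. By (P3) and (4), $J_t\to\infty$ on $A_R$. But
$$\int_{A_R}J_t\,da=|X_t(A_R)|\le|B_R|,$$
so $|A_R|=0$ by Fatou's lemma. Since $\mu_0$ has a density, $U_\mu\le U_\nu$ holds $\mu$-a.e. Proposition 3 gives $\mu=\nu$. Then $g(t)\to0$, and Lemma 2 applies. ∎

## 4. Construction of a spurious equilibrium

Let $d\ge5$. Write $x=(x',x'')\in\mathbb R^{d-4}\times\mathbb R^4$, and put
$$\pi(x)=(x',|x''|),\qquad\mathbb H=\mathbb R^{d-4}\times(0,\infty).$$
For $z\in\mathbb H$, let $\omega_z$ be the uniform probability measure on the $3$-sphere $\pi^{-1}(z)$. The distance from $x$ to this sphere is $|\pi(x)-z|$. This section proves the following.

**Proposition 5.** *There are probability measures*
$$\mu_*=\sum_{i=1}^Nm_i\omega_{z_i}\quad(N\le8,\ m_i>0),\qquad\nu_*=\sum_{j=1}^{N'}m_j'\omega_{w_j},$$
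*with disjoint supports and with the following property. We have $\varphi_{\mu_*-\nu_*}=f_*\circ\pi$ with $f_*\in C^2(\mathbb H)$, and*
$$\nabla f_*(z_i)=0,\qquad\nabla^2f_*(z_i)>0\qquad(1\le i\le N).$$

### 4.1 The reduced kernel

Define $k(z,w)=-\iint|x-y|\,d\omega_z\,d\omega_w$. By symmetry, $\varphi_{\omega_w}(x)=k(\pi(x),w)$. Put
$$\Gamma(y)=-|y|^4\log|y|.$$

**Lemma 6.** *The kernel $k$ is smooth off the diagonal of $\mathbb H\times\mathbb H$. Near the diagonal,*
$$k(z,w)=S(z,w)+\beta(z,w)\,\Gamma(z-w),\tag{9}$$
*with $S,\beta$ smooth and $\beta(z,z)>0$. In particular $k\in C^3$, and locally its third derivatives have modulus of continuity $O(s\log(1/s))$.*

*For distinct points $z_1,\dots,z_m$, the block matrix $G=(\nabla_z\nabla_wk(z_i,z_j))_{i,j}$ is positive definite.*

*Proof.* Let $r,r'$ be the last coordinates of $z,w$. Then
$$k(z,w)=-\sqrt{rr'}\;\Phi\Big(\frac{|z-w|^2}{rr'}\Big),\qquad\Phi(t)=\mathbb E\sqrt{t+2-2\theta_1},$$
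where $\theta$ is uniform on $S^3$. The function $\Phi$ is smooth for $t>0$. The variable $(1+\theta_1)/2$ has the $\mathrm{Beta}(\frac32,\frac32)$ law, so Euler's integral [AS, 15.3.1] gives
$$\Phi(t)=\sqrt{t+4}\;{}_2F_1\Big(-\frac12,\frac32;3;\frac4{t+4}\Big).$$
The hypergeometric parameters satisfy $c-a-b=2$. The logarithmic connection formula [AS, 15.3.11] gives
$$\Phi(t)=A(t)+B(t)\,t^2\log t,$$
with $A,B$ analytic near $0$ and $B(0)=1/(8\pi)$. This proves (9), with $\beta(z,z)=1/(4\pi r^3)$. The regularity follows from the bounds $|\nabla^j\Gamma(y)|\le C|y|^{4-j}(1+|\log|y||)$ for $j\le4$.

Let $p=(p_i)\neq0$, and put $\tau_s=s^{-1}\sum_i(\omega_{z_i+sp_i}-\omega_{z_i})$. As $s\to0$, we have $\|\tau_s\|^2\to p\cdot Gp$. Also $\hat\tau_s\to\hat\tau$ pointwise, where $\tau$ is a compactly supported distribution. It is nonzero, because it sends $f\circ\pi$ to $\sum p_i\cdot\nabla f(z_i)$ for $f\in C_c^\infty(\mathbb H)$. Fatou's lemma in (P1) gives $p\cdot Gp>0$. ∎

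### 4.2 Splitting a sphere

Until the last step of §4.3 we take $d=5$, so that $\mathbb H$ is a half-plane.

Fix $z_0,w_0\in\mathbb H$, and put $f_0=k(\cdot,z_0)-k(\cdot,w_0)$. By Lemma 6, for each finite set $Z=\{z_j\}\subset\mathbb H$ there are unique vectors $p_j\in\mathbb R^2$ such that
$$f_Z=f_0+\sum_jp_j\cdot\nabla_wk(\cdot,z_j)\qquad\text{satisfies}\qquad\nabla f_Z=0\ \text{ on }Z.\tag{10}$$
The function $f_Z$ is $C^2$. The added terms are potentials of dipoles, which will later be replaced by pairs of nearby spheres.

**Lemma 7 (splitting).** *Let $\bar z\in Z$ and $M=\nabla^2f_Z(\bar z)$. Write matrices in any orthonormal basis $(e,e^\perp)$, and put $Z_\varepsilon=Z\cup\{\bar z+\varepsilon e\}$. As $\varepsilon\downarrow0$:*

*(a) at each point of $Z\setminus\{\bar z\}$, the Hessian of $f_{Z_\varepsilon}$ tends to that of $f_Z$;*

*(b) at both $\bar z$ and $\bar z+\varepsilon e$, it tends to $\operatorname{diag}(0,\,M_{22}-\frac13M_{11})$;*

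*(c) if $M_{11}>0$ and $M_{22}>\frac13M_{11}$, it is positive definite at both of these points for small $\varepsilon$.*

*Proof.* Put $L=\log(1/\varepsilon)$ and $\bar\beta=\beta(\bar z,\bar z)$. There are vectors $q_j,\zeta\in\mathbb R^2$, depending on $\varepsilon$, such that
$$f_{Z_\varepsilon}=f_Z+\sum_{z_j\in Z}q_j\cdot\nabla_wk(\cdot,z_j)+\chi,\qquad\chi=\frac{\zeta\cdot[\nabla_wk(\cdot,\bar z+\varepsilon e)-\nabla_wk(\cdot,\bar z)]}{\varepsilon L}.$$

*Step 1: estimates on $\chi$.* Since $k$ is $C^3$, and smooth off the diagonal,
$$\nabla\chi=O(|\zeta|/L)\ \text{ on }Z,\qquad\nabla^2\chi=O(|\zeta|/L)\ \text{ on }Z\setminus\{\bar z\}.\tag{11}$$
We claim that, uniformly for $s\in[0,1]$,
$$\nabla^2\chi(\bar z+\varepsilon se)=\bar\beta P(\zeta)+\frac{R(\zeta)+\bar\beta N_\zeta(s)}L+O(\varepsilon|\zeta|).\tag{12}$$
Here $R$ is a linear map independent of $\varepsilon$ and $s$, and
$$P(\zeta)=\nabla^2\partial_\zeta\partial_e|y|^4=\begin{pmatrix}24\zeta_1&8\zeta_2\\8\zeta_2&8\zeta_1\end{pmatrix},\qquad N_\zeta(s)=\nabla^2\partial_\zeta\Gamma(se)-\nabla^2\partial_\zeta\Gamma((s-1)e).$$

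To prove (12), write $k=S+(\beta-\bar\beta)\Gamma+\bar\beta\Gamma$ and treat the three terms in turn.

- The smooth term contributes $R(\zeta)/L+O(\varepsilon|\zeta|/L)$, by Taylor's formula.
- The third derivatives of $(\beta-\bar\beta)\Gamma$ are $O(\varepsilon^2L)$ when $z$ and $w$ are within $\varepsilon$ of $\bar z$. This term contributes $O(\varepsilon|\zeta|)$.
- The last term contributes $\frac{\bar\beta}{\varepsilon L}[\nabla^2\partial_\zeta\Gamma(\varepsilon se)-\nabla^2\partial_\zeta\Gamma(\varepsilon(s-1)e)]$. Since $\Gamma(\varepsilon y)=\varepsilon^4(L|y|^4+\Gamma(y))$, this equals $\bar\beta P(\zeta)+\bar\beta N_\zeta(s)/L$.

*Step 2: the leading order.* The equations $\nabla f_{Z_\varepsilon}=0$ on $Z$ read $(Gq)_j=-\nabla\chi(z_j)$. By (11), $q=O(|\zeta|/L)$.

Put $H(s)=\nabla^2f_{Z_\varepsilon}(\bar z+\varepsilon se)$. The gradient vanishes at both ends of this segment, so
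$$\int_0^1H(s)e\,ds=0.\tag{13}$$
By (12), $H(s)=M+\bar\beta P(\zeta)+O(|\zeta|/L)+o(1)$. The map $\zeta\mapsto P(\zeta)e=(24\zeta_1,8\zeta_2)$ is invertible. Thus (13) shows that $\zeta$ is bounded and that
$$\bar\beta\zeta\to(-M_{11}/24,\,-M_{12}/8),\qquad q\to0.\tag{14}$$
Together with (11), this proves (a). Substituting (14) into $M+\bar\beta P(\zeta)$ proves (b).

*Step 3: the logarithmic correction.* By Lemma 6, the Hessian of $f_{Z_\varepsilon}-\chi$ oscillates by $O(\varepsilon L)$ along the segment. So (12) and (13) give
$$H(s)e=\frac{\bar\beta}L\Big(N_\zeta(s)-\int_0^1N_\zeta\Big)e+O(\varepsilon L).\tag{15}$$
In particular $H_{12}(s)=O(1/L)$.

On the line $\mathbb Re$ we have $\partial_1^2\partial_2\Gamma=0$ and $\partial_1^3\Gamma(se)=-24s\log|s|-26s$. Hence
$$(N_\zeta(s))_{11}=-\zeta_1\big(24[s\log s+(1-s)\log(1-s)]+26\big).$$
The square bracket vanishes at $s=0$ and $s=1$, and has mean $-\frac12$. At both endpoints, (14) and (15) therefore give
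$$H_{11}=-\frac{12\bar\beta\zeta_1}L+O(\varepsilon L)=\frac{M_{11}+o(1)}{2L},\qquad\det H=\frac{M_{11}(M_{22}-\frac13M_{11})+o(1)}{2L}.$$
This proves (c). ∎

### 4.3 Proof of Proposition 5

*Step 1: a nonzero Hessian.* Fix $z_0$, take $Z=\{z_0\}$, and let $w_0$ vary. By (10), $\nabla^2f_Z(z_0)$ is the sum of $-\nabla_z^2k(z_0,w_0)$ and an affine function of $\nabla_zk(z_0,w_0)$. The second summand is $C^2$ in $w_0$. The first is not, by (9), because $\partial_1^4\Gamma(y)=-24\log|y|+O(1)$. So the sum is not identically zero. Fix $w_0$ with $\nabla^2f_Z(z_0)\ne0$.

*Step 2: three generations of splitting.* Consider the following open sets of symmetric $2\times2$ matrices:
$$\begin{aligned}\mathcal G_0&=\{M>0\},\\\mathcal G_1&=\{M_{11}>0\text{ and }M_{22}>\tfrac13M_{11}\text{ in some orthonormal basis}\},\\\mathcal G_2&=\{M_{22}>\tfrac13M_{11}\text{ in some orthonormal basis}\},\\\mathcal G_3&=\{M\ne0\}.\end{aligned}$$
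For $j=1,2,3$, a point with Hessian in $\mathcal G_j$ can be split into two points with Hessians in $\mathcal G_{j-1}$:

- For $j=1$, this is Lemma 7(c).
- For $j=2$, the limit in Lemma 7(b) is $\operatorname{diag}(0,a)$ with $a>0$. After rotating the basis by $45^\circ$, both diagonal entries equal $a/2$. So the limit lies in $\mathcal G_1$.
- For $j=3$, one of the two orderings of an eigenbasis of $M$ has $M_{22}\ne\frac13M_{11}$. The limit is then $\operatorname{diag}(0,a)$ with $a\ne0$. It lies in $\mathcal G_2$: keep the basis if $a>0$, and exchange its vectors if $a<0$.

Start from $Z=\{z_0\}$ and split one point at a time. By Lemma 7(a), each $\varepsilon$ can be chosen so small that all other Hessians remain in their open sets. After $1+2+4$ splittings we have a set $Z\ni z_0$ of eight points with $\nabla^2f_Z>0$ on $Z$.

*Step 3: replacing dipoles by measures.* For small $s$, and $p$ near the coefficient vector $p^0$ of $f_Z$, put
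$$f_{s,p}=f_0+\sum_{z_j\in Z}\int_0^1p_j\cdot\nabla_wk(\cdot,z_j-\theta sp_j)\,d\theta .$$
Since $k\in C^3$, the map $(s,p)\mapsto(\nabla f_{s,p}(z_i))_i$ is $C^1$. It vanishes at $(0,p^0)$, where its derivative in $p$ is the invertible matrix $G$. The implicit function theorem gives $p(s)\to p^0$ with $\nabla f_{s,p(s)}=0$ on $Z$. The Hessians on $Z$ depend continuously on $(s,p)$, so they remain positive definite.

Fix such a small $s>0$, and put $f=f_{s,p(s)}$. Then $f\circ\pi=\varphi_\sigma$, where
$$\sigma=\omega_{z_0}-\omega_{w_0}+\frac1s\sum_{z_j\in Z}\big(\omega_{z_j}-\omega_{z_j-sp_j(s)}\big).$$
This measure has mass zero, and it is nonzero because $f$ is not constant. Its positive part is carried by the spheres over $Z$. Let $\mu_*$ and $\nu_*$ be its positive and negative parts, divided by their common mass. This proves the proposition for $d=5$.

*Step 4: higher dimensions.* Embed $\mathbb R^5$ in $\mathbb R^d$ by adding coordinates to $x'$, and keep the same measures. The potential $\varphi_\sigma$ is even in each new coordinate. So on $\mathbb R^5$, its first derivatives in the new coordinates vanish, as do the mixed second derivatives involving them.

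By (P4), the pure second derivative in each new coordinate equals $-U_\sigma=\frac14\Delta_{\mathbb R^5}\varphi_\sigma$. Over a point $z_i\in Z$ with last coordinate $r$, we have
$$\Delta_{\mathbb R^5}\varphi_\sigma=\operatorname{tr}\nabla^2f(z_i)+\frac3r\,\partial_rf(z_i)=\operatorname{tr}\nabla^2f(z_i)>0 .$$
Hence the reduced Hessian is positive definite in dimension $d$ as well. ∎

## 5. Proof of Theorem B

Take $\mu_*,\nu_*,f_*$ from Proposition 5. Put $\varphi_*=\varphi_{\mu_*-\nu_*}$ and $v_*=-\nabla\varphi_*$. Choose $\rho,\lambda>0$ such that the closed balls $\bar B(z_i,2\rho)$ are disjoint, lie in $\mathbb H$, contain none of the $w_j$, and satisfy $\nabla^2f_*\ge2\lambda\,\mathrm{Id}$. Define
$$d_i(x)=|\pi(x)-z_i|,\qquad T_i=\{d_i\le\rho\},\qquad T=\bigcup_iT_i .$$
Since $\nabla f_*(z_i)=0$,
$$v_*\cdot\nabla d_i\le-2\lambda\rho\qquad\text{on }\{\rho\le d_i\le2\rho\}.\tag{16}$$

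### Proof of (i)

The measures $\mu_*$ and $\nu_*$ have no atoms. By (P2) and (P3), there is $\eta_0>0$ such that, whenever $\|\mu-\mu_*\|\le\eta_0$ and $\|\nu-\nu_*\|\le\eta_0$,
$$|v_{\mu-\nu}(x)-v_*(x)|+(\mu+\nu)(\{x\})\le\lambda\rho\qquad\text{on }\bigcup_i\{d_i\le2\rho\}.\tag{17}$$
We may assume $\delta<\eta\le\eta_0$. Below, $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in the data, the solution and the time. By (P2),
$$\mu_0(T_i)=m_i+o(1),\qquad\nu(T)=o(1).$$

The paths in (2) have bounded speed, so $t\mapsto\|\mu_t-\mu_*\|$ is continuous by (P1). Let $t_*$ be the first time it equals $\eta$, and suppose that $t_*<\infty$.

On $[0,t_*]$, inequalities (2), (16) and (17) show that $d_i(X_t)$ decreases whenever it lies in $[\rho,2\rho]$. So no path leaves $T_i$, and
$$\mu_t(T_i)\ge\mu_0(T_i)\qquad(0\le t\le t_*).\tag{18}$$

Let $c=\inf\varphi_*$, which is finite by (P1), and let $c_i=f_*(z_i)=\min_{T_i}\varphi_*$. Then $\varphi_*\ge c+\sum_i(c_i-c)\mathbf 1_{T_i}$. By (18),
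$$\int\varphi_*\,d\mu_t\ge c+\sum_i(c_i-c)\mu_0(T_i)=\int\varphi_*\,d\mu_*+o(1).$$
The energy inequality gives
$$\|\mu_t-\nu_*\|\le\|\mu_0-\nu\|+\delta\le\|\mu_*-\nu_*\|+3\delta .$$
Expanding the square and using these two bounds, we obtain on $[0,t_*]$
$$\|\mu_t-\mu_*\|^2=\|\mu_t-\nu_*\|^2-\|\mu_*-\nu_*\|^2-2\int\varphi_*\,d(\mu_t-\mu_*)\le o(1).$$
For small $\delta$ this is less than $\eta^2$, which is a contradiction. So $t_*=\infty$ and (18) holds for all times. This proves (i).

### Proof of (ii)

Let $\mu_0$ and $\nu$ be the convolutions of $\mu_*$ and $\nu_*$ with a radial $C_c^\infty$ mollifier of small width, so that $\operatorname{supp}\mu_0\subset T$. By uniqueness, $\mu_t$ is invariant under $O(4)$ acting on $x''$. By the proof of (i), it stays supported in $T$, and it stays as close to $\mu_*$ as we wish if the width is small enough.

We have $\varphi_{\mu_t-\nu}=f_t\circ\pi$, where
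$$f_t=\int k(\cdot,\pi(y))\,d(\mu_t-\nu)(y).$$
All the projected measures lie in a fixed compact subset of $\mathbb H$, and $k\in C^3$. By (P2), we may therefore arrange that
$$\nabla^2f_t\ge\lambda\,\mathrm{Id}\qquad\text{on every }\bar B(z_i,2\rho),\text{ for all }t\ge0.\tag{19}$$

For $a\in\operatorname{supp}\mu_0$, put $Y_t(a)=\pi(X_t(a))$ and $V_t=\dot Y_t=-\nabla f_t(Y_t)$. Then $D(t)=\int|V_t|^2d\mu_0$, and
$$\dot V_t(a)=-\nabla^2f_t(Y_t(a))\,V_t(a)-\int\nabla_z\nabla_wk(Y_t(a),Y_t(b))\,V_t(b)\,d\mu_0(b).$$
The continuous matrix kernel $\nabla_z\nabla_wk$ is positive semidefinite by Lemma 6. With (19), this gives $\dot D\le-2\lambda D$. Hence $\int_0^\infty\sqrt D\,dt<\infty$, almost every trajectory converges, and $\mu_t$ converges to an $O(4)$-invariant measure $\mu_\infty$ supported in $T$.

The reduced potential $f_\infty$ of $\mu_\infty-\nu$ also satisfies (19). Since $D(t)\to0$, its gradient vanishes on $\pi(\operatorname{supp}\mu_\infty)$. By strict convexity, $\mu_\infty$ is carried by one sphere in each $T_i$, and that sphere minimizes $\varphi_{\mu_\infty-\nu}$ on $\{d_i\le2\rho\}$.

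Finally, if $W_\infty(\mu,\mu_\infty)<\rho$, then
$$E_\nu(\mu)-E_\nu(\mu_\infty)=\int\varphi_{\mu_\infty-\nu}\,d(\mu-\mu_\infty)+\tfrac12\|\mu-\mu_\infty\|^2\ge\tfrac12\|\mu-\mu_\infty\|^2 .$$
So $\mu_\infty$ is a strict $W_\infty$-local minimizer. ∎

## References

[AS] M. Abramowitz, I. A. Stegun, *Handbook of Mathematical Functions*, National Bureau of Standards, 1964.

[BCLR] D. Balagué, J. A. Carrillo, T. Laurent, G. Raoul, *Dimensionality of local minimizers of the interaction energy*, Arch. Ration. Mech. Anal. 209 (2013); arXiv:1210.6795.

[BV] S. Boufadène, F.-X. Vialard, *On the global convergence of Wasserstein gradient flow of the Coulomb discrepancy*, arXiv preprint, December 2023.

[CCCF] L. Chizat, M. Colombo, R. Colombo, X. Fernández-Real, *Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies*, arXiv:2603.01977.

[CR] A. Chodron de Courcel, M. Rosenzweig, *Wasserstein gradient flows for Coulomb discrepancies*, preprint, 2026.

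[DFHM] M. Di Francesco, M. Fornasier, J.-C. Hütter, D. Matthes, *Asymptotic behavior of gradient flows driven by nonlocal power repulsion and attraction potentials in one dimension*, SIAM J. Math. Anal. 46 (2014).

[DLRR] A. Desai, J. Liu, S. Roplekar, M. Rosenzweig, *A jump-modified Wasserstein gradient flow for maximum mean discrepancy with energy kernels*, arXiv:2610.29007.

[HGBS] J. Hertrich, M. Gräf, R. Beinert, G. Steidl, *Wasserstein steepest descent flows of discrepancies with Riesz kernels*, J. Math. Anal. Appl. 531 (2024), 127829.

[HWAH] J. Hertrich, C. Wald, F. Altekrüger, P. Hagemann, *Generative sliced MMD flows with Riesz kernels*, ICLR 2024.

[L] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.

[LR] Z. Lin, P. Rigollet, *Sharp convergence of Wasserstein gradient flows for spectrally nonnegative interaction energies*, arXiv:2609.27008.

[RSW] M. Rosenzweig, D. Slepčev, L. Wang, *Wasserstein gradient flows of maximum mean discrepancy with energy kernels*, arXiv:2608.01182.
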